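\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Majorization without asymptotic expansions]{Majorization of Spherical Functions without Asymptotic Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
McSwiggen and Novak showed that the pointwise order on the positive spherical functions of a symmetric space of non-compact type agrees with Weyl group majorization of their parameters. Their proof rests on sharp asymptotics for these functions. We give a short proof of the full theorem that quotes no asymptotic estimate. H\"older's inequality reduces the problem to a statement about the single function $\phi_0$, and that statement follows from the divergence theorem.
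\end{abstract}

\maketitle

\section{Introduction}

A partition $\lambda$ \emph{majorizes} a partition $\mu$ when $\mu$, viewed as a vector, is a convex combination of rearrangements of $\lambda$. By work of Cuttler--Greene--Skandera \cite{CGS} and Sra \cite{Sra}, this happens exactly when the normalized Schur polynomial indexed by $\lambda$ dominates the one indexed by $\mu$ on the nonnegative orthant. Replacing rearrangements by the action of a Weyl group gives a relation $\succeq$ on the Cartan subspace $\fa$ of a symmetric space. Our subject is the following theorem of McSwiggen and Novak \cite{MN}, in which the spherical functions $\phi_\lambda$ take the place of the Schur polynomials.\footnote{The notation is recalled in Sections \ref{sec:lie} and \ref{sec:background}. Our $\phi_\lambda$ is written $\phi^-_\lambda$ in \cite{MN}.}

\begin{theorem}[McSwiggen--Novak] \label{thm:main}
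On every Riemannian symmetric space $X = G/K$ of non-compact type, these two conditions on a pair $\lambda, \mu \in \fa$ are equivalent:
\begin{enumerate}
\item $\lambda \succeq \mu$,
\item $\phi_{i\lambda}(x) \ge \phi_{i\mu}(x)$ for all $x \in X$.
\end{enumerate}
\end{theorem}

That (i) implies (ii) is a quick consequence of convexity and symmetry in the parameter. The work lies in the converse. In \cite{MN} it is deduced from sharp two-sided estimates at infinity for all of the functions $\phi_{i\lambda}$, due to Schapira \cite{Sch} and Narayanan--Pasquale--Pusti \cite{NPP}. The latter authors obtain these from the Harish-Chandra series and the $c$-function, including their degeneration at singular $\lambda$. One could use the coarser classical estimates recalled in \cite[\S 2.3]{BL} instead, but these still contain Harish-Chandra's theorem on the decay of $\phi_0$ \cite{HC}, whose usual proof also goes through asymptotic expansions.

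More recently, McSwiggen and Sahi \cite{MS1, MS2} have identified log-convexity in the parameter as the general source of such inequalities. They extended Theorem \ref{thm:main} to Heckman--Opdam hypergeometric functions by constructing positive representing measures, of which Langen \cite{Lan} has since given a second construction. Those measures supply the implication from (i) to (ii), which was the one left open in that setting.

The present paper simplifies the converse. The main observation is that log-convexity is useful in this direction too. The function $\phi_{i\rho}$ is constant and $\rho$ is an \emph{interior} point of the Weyl chamber, so H\"older's inequality turns an elementary upper bound for spherical functions into a lower bound. Condition (ii) then forces
\[
\varepsilon \langle \mu - \lambda, y \rangle \ \le \ \log \phi_0([e^y]) + \langle \rho, y \rangle
\]
on the chamber for some $\varepsilon > 0$, once $\lambda$ and $\mu$ are suitably normalized. Averaging the radial Laplace equation over a large ball shows that the right-hand side cannot grow linearly, and (i) follows. Apart from basic structure theory, we use only Harish-Chandra's integral formula with its Weyl symmetry, and the radial form of the Laplacian. There are no series expansions and no $c$-function, and singular $\lambda$ and $\mu$ need no separate treatment.

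In Section \ref{sec:lie}, we fix notation and prove a classical inequality in the Lie algebra, which already settles the flat analogue of Theorem \ref{thm:main}.

In Section \ref{sec:sym}, we prove two estimates involving $\phi_0$ (Propositions \ref{prop:upper} and \ref{prop:sublinear}) and deduce Theorem \ref{thm:main}. Both estimates are known in stronger forms. What is new, to our knowledge, is the reduction of the theorem to statements weak enough to be proved in a few lines each.

\section{Lie algebras}
\label{sec:lie}

Let $G$ be a connected, non-compact semisimple Lie group with finite center, and $K$ a maximal compact subgroup with Haar probability measure $dk$. Write $\fg = \fk + \fp$ for the Cartan decomposition and $\langle \cdot, \cdot \rangle$ for the Killing form, which is negative definite on $\fk$ and positive definite on $\fp$. Fix a maximal abelian subspace $\fa \subset \fp$ and a system $\Phi^+ \subset \fa$ of positive restricted roots, with multiplicities $m_\alpha$, Weyl group $W$ and open Weyl chamber $\fa^+$. Points in the closure of $\fa^+$ are called \emph{dominant}. Set $\rho = \frac12 \sum_{\alpha \in \Phi^+} m_\alpha \alpha$.

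\begin{definition}
For $\lambda, \mu \in \fa$, the relation $\lambda \succeq \mu$ means that $\mu$ is a convex combination of the points $w(\lambda)$, $w \in W$.
\end{definition}

We use the following standard facts; see e.g.~\cite[ch.~VII]{DS}.
\begin{itemize}
\item[(a)] Every $W$-orbit contains a dominant point. If $\nu$ and $y$ are dominant, then $\max_{w \in W} \langle \nu, w(y) \rangle = \langle \nu, y \rangle$.
\item[(b)] The vector $\rho$ lies in $\fa^+$, and $-\rho$ lies in its $W$-orbit.
\item[(c)] The centralizer in $\fp$ of a regular element of $\fa$ is $\fa$. For $y \in \fa$, the orbit $\Ad_K y$ meets $\fa$ exactly in the $W$-orbit of $y$.
\end{itemize}

The next statement is the easy half of Kostant's linear convexity theorem \cite{Kos}. We include the usual critical point argument, which goes back to Hunt \cite{Hunt}.

\begin{proposition} \label{prop:linear}
For all $\nu, y \in \fa$,
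\[
\max_{k \in K} \, \langle \nu, \Ad_k y \rangle = \max_{w \in W} \, \langle \nu, w(y) \rangle.
\]
\end{proposition}

\begin{proof}
By continuity we may take $\nu$ regular. Let $z$ maximize $\langle \nu, \cdot \rangle$ on $\Ad_K y$. Then $0 = \langle \nu, [\xi, z] \rangle = \langle \xi, [z, \nu] \rangle$ for all $\xi \in \fk$. Since $[z, \nu] \in \fk$, this gives $[z, \nu] = 0$. By (c), $z$ lies in $\fa$, and hence in the $W$-orbit of $y$.
\end{proof}

\begin{remark}
The flat analogue of Theorem \ref{thm:main}, also due to \cite{MN}, concerns the integrals $L_\lambda(y) = \int_K e^{\langle \lambda, \Ad_k y \rangle} dk$. These are convex and $W$-invariant in $\lambda$, so $\lambda \succeq \mu$ implies $L_\lambda \ge L_\mu$. For the converse, recall that $L^t$ norms on $K$ tend to the supremum norm as $t \to \infty$. By Proposition \ref{prop:linear}, $t^{-1} \log L_\lambda(ty)$ therefore tends to the support function of the convex hull of the $W$-orbit of $\lambda$.
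\end{remark}

\section{Symmetric spaces}
\label{sec:sym}

We now pass to $X = G/K$, writing $[g]$ for the coset $gK$.

\subsection{Background on spherical functions}
\label{sec:background}

Let $G = NAK$ and $\fg = \fn + \fa + \fk$ be the Iwasawa decompositions determined by $\Phi^+$, and define $a : G \to \fa$ by $g \in N e^{a(g)} K$. In Harish-Chandra's parametrization \cite[ch.~IV, Theorem 4.3]{GGA}, the spherical functions are
\begin{equation} \label{eqn:integral}
\phi_\lambda([g]) = \int_K e^{\langle i\lambda + \rho, \, a(kg) \rangle} \, dk, \qquad \lambda \in \fa_{\mathbb C},
\end{equation}
and $\phi_{w(\lambda)} = \phi_\lambda$ for $w \in W$. The Laplace--Beltrami operator acts on $\phi_0$ with eigenvalue $-|\rho|^2$. In polar coordinates \cite[ch.~II, Proposition 3.9 and ch.~IV, \S 5]{GGA}, this says that $u(y) = \phi_0([e^y])$ satisfies
\begin{equation} \label{eqn:radial}
\Delta u + \langle b, \nabla u \rangle + |\rho|^2 u = 0 \ \text{ on } \fa^+, \qquad b(y) = \sum_{\alpha \in \Phi^+} m_\alpha \coth(\langle \alpha, y \rangle) \, \alpha,
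\end{equation}
where $\Delta$ and $\nabla$ are the Euclidean Laplacian and gradient on $\fa$.

We work with the smooth functions
\[
f_\lambda(y) = \log \phi_{-i\lambda}([e^y]) = \log \int_K e^{\langle \lambda + \rho, \, a(ke^y) \rangle} \, dk, \qquad \lambda, y \in \fa.
\]
For fixed $y$, the map $\lambda \mapsto f_\lambda(y)$ is $W$-invariant, and it is convex by H\"older's inequality. It visibly vanishes at $\lambda = -\rho$, so by (b),
\begin{equation} \label{eqn:rho}
f_\rho \equiv 0.
\end{equation}

\subsection{The ground spherical function}

Our first estimate compares $f_\nu$ with $f_0$, and goes back to Harish-Chandra \cite{HC}. We prove it by differentiating the Iwasawa projection, as in \cite{DKV}.

\begin{proposition} \label{prop:upper}
If $\nu$ and $y$ are dominant, then $f_\nu(y) \le f_0(y) + \langle \nu, y \rangle$. Moreover, $|\nabla f_0| \le |\rho|$ on $\fa$.
\end{proposition}

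\begin{proof}
Let $\nu, y \in \fa$ and $g = n e^{a(g)} k \in G$ be arbitrary. Since $A$ normalizes $N$, we have $a(ge^{sy}) = a(g) + a(e^{s \Ad_k y})$. The differential of $a$ at the identity is the projection onto $\fa$ along $\fn + \fk$, and $\fn + \fk$ is orthogonal to $\fa$. Hence
\[
\frac{d}{ds} \Big|_{s=0} \langle \nu, a(ge^{sy}) \rangle = \langle \nu, \Ad_k y \rangle \le \max_{w \in W} \, \langle \nu, w(y) \rangle
\]
by Proposition \ref{prop:linear}. Applying this with $ge^{ty}$ in place of $g$ and integrating over $0 \le t \le 1$, we get
\begin{equation} \label{eqn:iwasawa}
\langle \nu, a(ge^y) \rangle \le \langle \nu, a(g) \rangle + \max_{w \in W} \, \langle \nu, w(y) \rangle.
\end{equation}
For $g = k \in K$ and $\nu, y$ dominant, this reads $\langle \nu, a(ke^y) \rangle \le \langle \nu, y \rangle$, which gives the first claim. For $g = ke^z$ with $z \in \fa$, and $\nu = \rho$, it gives $f_0(z + y) \le f_0(z) + |\rho| |y|$, which is the second.
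\end{proof}

Our second estimate is a weak, averaged form of Harish-Chandra's theorem on the decay of $\phi_0$; much finer information on $\phi_0$ and its logarithmic gradient can be found in \cite{ABJ}. The proof integrates the equation satisfied by the logarithm of a positive solution, a device familiar from elliptic Harnack inequalities \cite{Mos}. Set
\[
h(y) = f_0(y) + \langle \rho, y \rangle,
\]
and write $\avg_E$ for the Lebesgue average over a set $E \subset \fa$.

\begin{proposition} \label{prop:sublinear}
For every closed ball $B \subset \fa^+$, we have $\avg_{tB} h = o(t)$ as $t \to \infty$, where $tB = \{ ty \mid y \in B \}$.
\end{proposition}

\begin{proof}
Substituting $u = e^{f_0}$ in (\ref{eqn:radial}) and completing the square, we find
\[
|\nabla h|^2 = - \Delta f_0 - \langle b - 2\rho, \nabla f_0 \rangle \quad \text{on } \fa^+.
\]
Average this over $tB$, recalling that $|\nabla f_0| \le |\rho|$. By the divergence theorem, the average of $\Delta f_0$ is bounded in absolute value by $|\rho|$ times the ratio of the surface area of $tB$ to its volume, which is $O(1/t)$. Also $b \to 2\rho$ uniformly on $tB$, because each positive root has a positive minimum on $B$. Thus $\avg_{tB} |\nabla h|^2 \to 0$. By the Cauchy--Schwarz inequality,
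\[
\frac{d}{dt} \avg_{tB} h = \frac{d}{dt} \avg_{y \in B} h(ty) = \avg_{y \in B} \, \langle \nabla h(ty), y \rangle \longrightarrow 0,
\]
and a function whose derivative tends to zero is $o(t)$.
\end{proof}

\subsection{The majorization theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Spherical functions are $K$-invariant and $G = KAK$, so (ii) says that $f_{-\lambda} \ge f_{-\mu}$ on $\fa$. Condition (i) is unchanged when both vectors are negated. We must therefore prove that
\[
\lambda \succeq \mu \quad \Longleftrightarrow \quad f_\lambda \ge f_\mu \ \text{ on } \fa.
\]
Each side depends only on the $W$-orbits of $\lambda$ and $\mu$, so we take both to be dominant.

Suppose first that $f_\lambda \ge f_\mu$. Since $\rho$ lies in the open chamber, for small $\varepsilon \in (0,1)$ we can write $\rho = \varepsilon \mu + (1 - \varepsilon) \nu$ with $\nu$ dominant. For dominant $y$, we apply in turn (\ref{eqn:rho}), convexity, the hypothesis and Proposition \ref{prop:upper}:
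\begin{equation} \label{eqn:key}
\begin{aligned}
0 = f_\rho(y) &\le \varepsilon f_\mu(y) + (1 - \varepsilon) f_\nu(y) \\
&\le \varepsilon f_\lambda(y) + (1 - \varepsilon) f_\nu(y) \\
&\le f_0(y) + \langle \varepsilon \lambda + (1 - \varepsilon) \nu, \, y \rangle \ = \ h(y) - \varepsilon \langle \mu - \lambda, y \rangle.
\end{aligned}
\end{equation}
Given $z \in \fa^+$, choose a closed ball $B \subset \fa^+$ centered at $z$, and average (\ref{eqn:key}) over $tB$. By Proposition \ref{prop:sublinear},
\[
\varepsilon t \langle \mu - \lambda, z \rangle \le \avg_{tB} h = o(t).
\]
Hence $\langle \mu, z \rangle \le \langle \lambda, z \rangle$ for all $z \in \fa^+$, and by continuity for all dominant $z$. Now let $y \in \fa$ be arbitrary, and choose $w \in W$ with $w(y)$ dominant. By (a),
\[
\langle \mu, y \rangle \le \langle \mu, w(y) \rangle \le \langle \lambda, w(y) \rangle = \langle w^{-1}(\lambda), y \rangle.
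\]
So no hyperplane strictly separates $\mu$ from the $W$-orbit of $\lambda$, which means that $\lambda \succeq \mu$.

The other implication is the convexity argument of \cite{Sra, MN}. If $\mu = \sum_{w} c_w \, w(\lambda)$ with $c_w \ge 0$ and $\sum_w c_w = 1$, then $f_\mu \le \sum_w c_w f_{w(\lambda)} = f_\lambda$.
\end{proof}

\begin{remark}
The first half of the proof needs only $f_\mu(y) \le f_\lambda(y) + o(|y|)$ as $|y| \to \infty$, since the error contributes $o(t)$ to the average of (\ref{eqn:key}). In particular, if the ratio $\phi_{i\mu} / \phi_{i\lambda}$ is bounded on $X$, then $\lambda \succeq \mu$ and the ratio is at most $1$. Taking $\lambda = \rho$ shows that $\phi_{i\mu}$ is bounded exactly when $\rho \succeq \mu$, which is the Helgason--Johnson theorem \cite{HJ} for purely imaginary parameters.
\end{remark}

\begin{thebibliography}{MMMM}

\bibitem[ABJ02]{ABJ}
J.-Ph.~Anker, Ph.~Bougerol and Th.~Jeulin, \emph{The infinite Brownian loop on a symmetric space}, Rev. Mat. Iberoamericana \textbf{18} (2002), 41--97.

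\bibitem[BL25]{BL}
Y.~Benoist and S.~Liang, \emph{On the rate of exponential decay of coefficients on homogeneous spaces}, arXiv:2507.02469 (2025).

\bibitem[CGS11]{CGS}
A.~Cuttler, C.~Greene and M.~Skandera, \emph{Inequalities for symmetric means}, European J. Combin. \textbf{32} (2011), 745--761.

\bibitem[DKV83]{DKV}
J.~J.~Duistermaat, J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. \textbf{49} (1983), 309--398.

\bibitem[HC58]{HC}
Harish-Chandra, \emph{Spherical functions on a semisimple Lie group. I}, Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem[Hel78]{DS}
S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem[Hel84]{GGA}
S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

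\bibitem[HJ69]{HJ}
S.~Helgason and K.~Johnson, \emph{The bounded spherical functions on symmetric spaces}, Adv. Math. \textbf{3} (1969), 586--593.

\bibitem[Hun56]{Hunt}
G.~A.~Hunt, \emph{A theorem of Elie Cartan}, Proc. Amer. Math. Soc. \textbf{7} (1956), 307--308.

\bibitem[Kos73]{Kos}
B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 413--455.

\bibitem[Lan26]{Lan}
L.~Langen, \emph{Kostant convexity and Harish-Chandra integral formula for the Cherednik--Opdam kernel}, arXiv:2612.22427 (2026).

\bibitem[MN20]{MN}
C.~McSwiggen and J.~Novak, \emph{Majorization and spherical functions}, arXiv:2006.08541 (2020).

\bibitem[MS26a]{MS1}
C.~McSwiggen and S.~Sahi, \emph{Majorization inequalities from logarithmic convexity}, arXiv:2605.12680 (2026).

\bibitem[MS26b]{MS2}
C.~McSwiggen and S.~Sahi, \emph{The Opdam--Cherednik kernel is the Laplace transform of a positive measure}, arXiv:2606.15185 (2026).

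\bibitem[Mos61]{Mos}
J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem[NPP14]{NPP}
E.~K.~Narayanan, A.~Pasquale and S.~Pusti, \emph{Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications}, Adv. Math. \textbf{252} (2014), 227--259.

\bibitem[Sch08]{Sch}
B.~Schapira, \emph{Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel}, Geom. Funct. Anal. \textbf{18} (2008), 222--250.

\bibitem[Sra16]{Sra}
S.~Sra, \emph{On inequalities for normalized Schur functions}, European J. Combin. \textbf{51} (2016), 492--494.

\end{thebibliography}

\end{document}
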